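# Trajectory averaging for stochastic approximation MCMC algorithms with slowly decreasing gains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liang (2010) proved that trajectory averaging is asymptotically efficient for stochastic approximation MCMC algorithms, for gains of order $k^{-\eta}$ with $1/2<\eta<1$. We treat the whole range $0<\eta<1$. If the transition kernel and the update function are of class $C^r$ with $r>1$, the average is asymptotically normal, with the efficient covariance and a deterministic centering, whenever $\eta>1/(2r)$. Counterexamples show that this threshold is sharp for every $r$. For smooth models every $\eta$ is allowed and the centering is explicit. The plain average is then efficient exactly when $\eta>1/(2q)$, where $q$ is the order of its first nonzero bias coefficient, and a correction costing $o(n)$ extra iterations is efficient for every $\eta$. The results are applied to the stochastic approximation Monte Carlo algorithm and to a missing data problem.

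## 1. Introduction

The method of Robbins and Monro (1951) seeks a root $\theta^*\in\mathbb R^d$ of the mean field $h(\theta)=\int H(\theta,x)f_\theta(dx)$ through the recursion
$$\theta_{k+1}=\theta_k+a_kH(\theta_k,X_{k+1}).$$
In a stochastic approximation MCMC (SAMCMC) algorithm, $X_{k+1}$ is drawn from a Markov kernel $P_{\theta_k}(X_k,\cdot)$ that leaves $f_{\theta_k}$ invariant. Following Ruppert (1988) and Polyak and Juditsky (1992), one estimates $\theta^*$ by $\bar\theta_n=n^{-1}\sum_{k\le n}\theta_k$. For SAMCMC, Liang (2010) showed that
$$\sqrt n(\bar\theta_n-\theta^*)\longrightarrow N(0,\Gamma),\qquad \Gamma=F^{-1}Q(F^{-1})^T,\tag{1}$$
where $F$ is the Jacobian of $h$ at $\theta^*$ and $Q$ is the asymptotic covariance of the noise. As in that paper, an estimator with this limit is called asymptotically efficient.

Fort (2015) weakened the hypotheses and allowed several limit points, and Borkar et al. (2021) added convergence of the covariance. For $a_k=k^{-\eta}$, all these results require $\eta>1/2$. The closest work on $\eta\le1/2$ is that of Lauand and Meyn (2024). They bound the mean squared error of $\bar\theta_n$ by $O(\max\{a_n^2,1/n\})$, and prove $n\operatorname{Cov}(\bar\theta_n)\to\Gamma$ for *linear* recursions. For constant gains, bias expansions and extrapolation were developed by Dieuleveut, Durmus and Bach (2020), Huo, Chen and Xie (2022) and, with controlled chains, Allmeier and Gast (2024). For $\eta>1/2$, Cai, Qin and Zhang (2026) and Belomestny, Naumov and Samsonov (2026) quantify the effect of the bias on the normal approximation.

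This leaves the question of whether a nonlinear SAMCMC algorithm satisfies
$$\sqrt n(\bar\theta_n-\mu_n)\longrightarrow N(0,\Gamma)\quad\text{for some deterministic }\mu_n\tag{2}$$
for every $\eta\in(0,1)$. We show that under Liang's conditions on the model it need not, and we find the smoothness that is required. In a model of class $C^r$, $r>1$, the condition $\sqrt n\,a_n^r\to0$ suffices for (2), and $o(1)$ cannot be replaced by $O(1)$.

The threshold has a simple source. If the gain equals $a$ for a long time and $H$ is integer valued, the algorithm never forgets $\theta_k/a$ modulo $1$. A function of class $C^r$ can detect this phase at order $a^r$. Our main estimate, Lemma B.3, shows that nothing larger is remembered.

Section 2 states the general results. Sections 3 and 4 apply them to the stochastic approximation Monte Carlo (SAMC) algorithm and to maximum likelihood estimation. Section 5 concludes, and the proofs are in the Appendices.

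## 2. Trajectory averaging for a general SAMCMC algorithm

### 2.1. The algorithm

Iteration $k$ has two steps.

- Draw $X'\sim P_{\theta_k}(X_k,\cdot)$ and form $\theta'=\theta_k+a_kH(\theta_k,X')$.
- Either set $(\theta_{k+1},X_{k+1})=(\theta',X')$, or truncate, that is, restart from another point.

Any nonanticipating truncation rule is allowed, in particular the varying truncation of Andrieu, Moulines and Priouret (2005) used by Liang (2010). Let $\Omega^*$ be the event that there are finitely many truncations and $\theta_k\to\theta^*$, an interior point of the parameter space. As in Fort (2015), we assume $\mathbb P(\Omega^*)>0$, and **all limits in distribution are conditional on $\Omega^*$**. Sufficient conditions for convergence are given by Liang (2010), by Lauand and Meyn (2024) for all $\eta\in(0,1)$, and in Theorem 3.1.

### 2.2. Theoretical results

Let $L_W$ be the space of measurable functions with $\sup_x|g(x)|/W(x)<\infty$. Write $r=s+\beta$, with $s$ an integer and $0<\beta\le1$. A map is of class $C^r$ if it has $s$ bounded derivatives and the last is $\beta$-Hölder. Thus $C^1$ means Lipschitz.

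**Ergodicity condition.**
(H1) For some $V\ge1$ and $\alpha>2$, the kernel $P_{\theta^*}$ is bounded on $L_{V^\alpha}$, and $P_{\theta^*}^n$ converges in operator norm to its invariant law $f_{\theta^*}$.

**Smoothness condition.**
(H2) Near $\theta^*$, the map $\theta\mapsto H(\theta,\cdot)\in L_V$ is of class $C^r$. So is $\theta\mapsto P_\theta$, as an operator on $L_{V^p}$, for each $p\in[1,\alpha]$.

Near $\theta^*$ the operator $I-P_\theta+f_{\theta^*}$ is then invertible. Hence $f_\theta$, $h(\theta)$ and a solution of the Poisson equation $u_\theta-P_\theta u_\theta=H(\theta,\cdot)-h(\theta)$ exist and are of class $C^r$. Put $U_\theta=P_\theta u_\theta$ and $Q=f_{\theta^*}(u_{\theta^*}u_{\theta^*}^T-U_{\theta^*}U_{\theta^*}^T)$.

**Stability condition.**
(H3) Near $\theta^*$, $|h(\theta)-F(\theta-\theta^*)|\le c_0|\theta-\theta^*|^{1+\rho}$, where $\rho\in(0,1]$ and all eigenvalues of $F$ have negative real parts. When $r>1$ we take $\rho=\min(r-1,1)$.

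**Conditions on the gains.** Let $\tau_{j,k}=\sum_{i=j}^{k-1}a_i$.
(H4) $a_k\downarrow0$, $ka_k\to\infty$, and for every $\delta>0$ there is $C_\delta$ such that $a_j/a_k\le C_\delta e^{\delta\tau_{j,k}}$ for $j\le k$.

The last requirement follows from the first two if $1/a_{k+1}-1/a_k\to0$, or if $\inf a_{2k}/a_k>0$. Liang's conditions (A$_2$)–(A$_4$) imply (H1)–(H4) with $r=1$; note that his (A$_4$) forces $\alpha>2$.

The first theorem gives the exact range of Liang's result. For $\rho=1$ it is close to Fort (2015), but it does not need $\sum a_k^2<\infty$.

**Theorem 2.1.** *Assume (H1)–(H4) with $r=1$. If $\sqrt n\,a_n^{(1+\rho)/2}\to0$, then (1) holds.*

The next theorem is the main result.

**Theorem 2.2.** *Assume (H1)–(H4) with $r>1$ and $\alpha>4r$. If $\sqrt n\,a_n^r\to0$, then (2) holds for a sequence $\mu_n\to\theta^*$ that depends only on the model and the gains.*

Neither gain condition can be relaxed.

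**Theorem 2.3.** *There are models of each of the following kinds. In each, the state space is finite, (H1)–(H4) hold with $V=1$, there is no truncation, and $\theta_k\to\theta^*=0$ almost surely.*

*(i) Given $r\ge1$ and $0<\eta\le1/(2r)$: a model of class $C^r$ with $h(\theta)=-\theta$ and $\Gamma$ positive definite, and gains $a_k\asymp k^{-\eta}$ with $1/a_{k+1}-1/a_k\to0$, for which (2) fails. If $\eta<1/(2r)$, one can take $a_k\sim k^{-\eta}$.*

*(ii) Given $0<\eta\le1/2$: a model of class $C^1$ for which (2) fails with $a_k=k^{-\eta}$ exactly.*

*(iii) Given $\rho\in(0,1]$, and gains satisfying (H4), $a_k=O(k^{-\eta})$ for some $\eta>0$, and $\sqrt n\,a_n^{(1+\rho)/2}\not\to0$: a model of class $C^1$ with this $\rho$ for which (1) fails.*

Part (iii) also shows that Theorem 2.2 of Liang (2010) needs a link between the exponents of its conditions (A$_2$) and (A$_4$). In the notation there, $\tau\le\rho$ suffices.

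For smooth models the centering can be computed. Put $a_n^{[j]}=n^{-1}\sum_{k\le n}a_k^j$.

**Theorem 2.4.** *Assume (H3), and assume (H1) and (H2) for all $\alpha$ and $r$. There are vectors $b_1,b_2,\dots$, depending only on the model, such that for all gains satisfying (H4) and every integer $p\ge0$ with $\sqrt n\,a_n^{p+1}\to0$,*
$$\sqrt n\Big(\bar\theta_n-\theta^*-\sum_{j=1}^pb_ja_n^{[j]}\Big)\longrightarrow N(0,\Gamma).\tag{3}$$
*If $\Sigma$ solves $F\Sigma+\Sigma F^T+Q=0$, then, with all terms evaluated at $\theta^*$,*
$$b_1=-F^{-1}\Big\{\tfrac12\sum_{i,j}\Sigma_{ij}\,\partial_i\partial_jh+\sum_if_{\theta^*}\big(H^{(i)}\partial_iU\big)\Big\}.\tag{4}$$
*Suppose also that $a_k=O(k^{-\eta})$ for some $\eta>0$, and let $q$ be the first index with $b_q\ne0$. Then $\bar\theta_n$ is asymptotically efficient if and only if $\sqrt n\,a_n^q\to0$. If all $b_j$ vanish, it is always efficient.*

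The bias can be removed at negligible cost. Let $a_k=O(k^{-\eta})$ with $0<\eta<1$, and put $p=\lfloor1/\eta\rfloor$ and $N=\lceil n^{1-\eta/2}\rceil$. For $i=1,\dots,p+1$, make an independent pilot run of length $N$ with gains $ik^{-\eta/2}$, and call its average $\bar\theta_N^{(i)}$. Solve the linear system
$$\bar\theta_N^{(i)}=\hat b_0+\sum_{j=1}^p\hat b_j\,i^j\,\frac1N\sum_{k\le N}k^{-j\eta/2},\qquad i=1,\dots,p+1.$$

**Theorem 2.5.** *Under the conditions of Theorem 2.4, and conditionally on $\Omega^*$ for all the runs, the estimator*
$$\bar\theta_n-\sum_{1\le j\le1/(2\eta)}\hat b_ja_n^{[j]}$$
*is asymptotically efficient. It uses $n+o(n)$ iterations.*

## 3. Trajectory averaging for the SAMC algorithm

### 3.1. The algorithm

SAMC [Liang, Liu and Carroll (2007)] starts from an unnormalized density $\psi$, a partition $E_1,\dots,E_m$ into sets of positive mass, and positive probabilities $\pi_1,\dots,\pi_m$. Let $J(x)$ be the index of the set containing $x$. With $\theta\in\mathbb R^{m-1}$ and $\theta^{(m)}=0$,
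$$f_\theta(x)\propto\psi(x)e^{-\theta^{(J(x))}},\qquad H(\theta,x)=\big(I_{\{x\in E_i\}}-\pi_i\big)_{i<m}.$$
A proposal $y\sim q(x,\cdot)$ is accepted with probability
$$\varphi\big(\theta^{(J(x))}-\theta^{(J(y))}+\ell(x,y)\big),\qquad \ell(x,y)=\log\frac{\psi(y)q(y,x)}{\psi(x)q(x,y)},$$
where $\varphi(t)=\min(1,e^t)$. Let $\mathcal K_0,\mathcal K_1,\dots$ be compact sets exhausting $\mathbb R^{m-1}$, each in the interior of the next. The run restarts in $\mathcal K_0$ when $\theta'$ leaves the current set, and the next set then becomes current.

### 3.2. Trajectory averaging for SAMC

**Theorem 3.1.** *Suppose that every $P_\theta$ is uniformly ergodic, that (H4) holds, and that $a_k=O(k^{-\eta})$ for some $\eta>0$. Then $\mathbb P(\Omega^*)=1$, and the following hold.*

*(i) If $\sqrt n\,a_n\to0$, then $\bar\theta_n$ is asymptotically efficient.*

*(ii) Suppose that $q(x,\{y:J(y)\ne J(x),\ \ell(x,y)\in B\})\le C|B|$ for all $x$ and all intervals $B$. Then (2) holds whenever $\sqrt n\,a_n^2\to0$, in particular for $\eta>1/4$.*

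*(iii) With Barker's rule $\varphi(t)=e^t/(1+e^t)$, or with exact sampling from $f_\theta$, Theorems 2.4 and 2.5 apply for every $\eta$. With exact sampling, $b_1^{(i)}=(1-2\pi_i)/4$. For $m\ge3$ the condition in (i) is then also necessary.*

## 4. Trajectory averaging for a stochastic approximation MLE algorithm

In the missing data algorithm considered by Liang (2010), $H(\theta,x)$ is the complete data score and $P_\theta$ imputes the missing data $x$. The mean field is the gradient of the observed log-likelihood. Suppose that $x$ ranges over a finite product space, that the complete likelihood is positive and smooth in $\theta$, and that $P_\theta$ is a Gibbs sampler. Then (H1) and (H2) hold with $V=1$ for all $\alpha$ and $r$. Theorems 2.4 and 2.5 therefore apply, for every $\eta\in(0,1)$, at each local maximum with nonsingular Hessian.

## 5. Conclusion

Two different conditions govern trajectory averaging with large gains. The smoothness of the model decides whether the fluctuations have the efficient Gaussian limit, with threshold $\eta=1/(2r)$. In a smooth model, the order of the bias decides whether the centering can be ignored, with threshold $\eta=1/(2q)$.

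The gains in Theorem 2.3(i) are constant on sparse intervals. Theorem 2.2 is thus sharp as a condition on the order of the gains. For $r>1$ we do not know the threshold if one insists on $a_k=k^{-\eta}$ exactly.

## Appendix A: Localization and proof of Theorem 2.1

Take $\theta^*=0$. Write $\Pi_0$ for integration against $f_0$, and put $R(\theta)=h(\theta)-F\theta$. Replace $V^\alpha$ by the equivalent function $\sum_{i<N}P_0^iV^\alpha$, with $N$ large. Then (H1), (H2) and Hölder's inequality give $\lambda_0<1$ such that, for $\theta$ near $0$ and $1\le p\le\alpha$,
$$P_\theta V^p\le\lambda_0V^p+C,\qquad \|P_0^n-\Pi_0\|_{L_{V^p}}\le C\lambda_0^n.\tag{A.1}$$

Let $A_k=I+a_kF$ and $\Phi_{j,k}=A_{k-1}\cdots A_j$. Fix $c>0$ with $\|\Phi_{j,k}\|\le Ce^{-c\tau_{j,k}}$. Grouping indices by the integer part of $\tau_{j,k}$ and using (H4), we get, for all $c',\kappa>0$,
$$e^{-c'\tau_{1,k}}+\sum_{j<k}e^{-c'\tau_{j+1,k}}a_j^{1+\kappa}\le Ca_k^\kappa,\qquad \sum_{j\le k}e^{-c'\tau_{j,k}}(a_{j-1}-a_j)\le Ca_k.\tag{A.2}$$
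Also $\sum_{k\le n}\sqrt{a_k}(a_k^{-1}-a_{k-1}^{-1})\le2a_n^{-1/2}=o(\sqrt n)$. Summation by parts then shows that
$$E|\xi_k|=O(\sqrt{a_k})\quad\Longrightarrow\quad\sum_{k\le n}(\xi_{k+1}-\xi_k)/a_k=o_P(\sqrt n).\tag{A.3}$$

Fix a smooth function $\chi_0:\mathbb R^d\to[0,1]$ that equals $1$ on the unit ball and vanishes outside the ball of radius $2$. For small $\gamma$ put $\chi(\theta)=\theta\chi_0(\theta/\gamma)$ and $G(\theta,x)=H(\chi(\theta),x)-F\chi(\theta)$. The *localized chain* is
$$X_{k+1}\sim P_{\chi(\theta_k)}(X_k,\cdot),\qquad\theta_{k+1}=A_k\theta_k+a_kG_k(\theta_k,X_{k+1}).$$
Here $G_k=G$, except in the proof of Theorem 2.2, where we use the *capped* version $G_k=G\,I_{\{V\le a_k^{-1/2}\}}$. By (A.1), $\sup_kEV^\alpha(X_k)<\infty$.

**Lemma A.1.** *Let $d_k$ be deterministic. Suppose that $n^{-1/2}\sum_{k=k_0}^n(\theta_k-d_k)\to N(0,\Gamma)$ for the localized chain started from any point at any large time $k_0$. Then the algorithm has the same limit, conditionally on $\Omega^*$.*

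*Proof.* Start a localized chain from $(\theta_{k_0},X_{k_0})$. Let it use the draws of the algorithm while the two agree and $|\theta_k|\le\gamma$, and independent draws afterwards. Let $\Omega_{k_0}$ be the event that they agree forever. Without capping, $\mathbb P(\Omega^*\setminus\Omega_{k_0})\to0$ as $k_0\to\infty$.

Under the conditions of Theorem 2.2, $\sum a_k^{\alpha/2}<\infty$. The Borel–Cantelli lemma, applied to the uncapped chains, shows that almost surely on $\Omega^*$ we have $V(X_{k+1})\le a_k^{-1/2}$ eventually. So $\mathbb P(\Omega^*\setminus\Omega_{k_0})\to0$ with capping as well.

Let $Z_n$ and $Z_n'$ be the normalized sums of the two processes, and let $|g|\le1$ be Lipschitz. The difference between $E[g(Z_n)I_{\Omega^*}]$ and $E[g(Z_n')\mathbb P(\Omega^*\mid\mathcal F_{k_0})]$ is at most
$$2\mathbb P(\Omega^*\setminus\Omega_{k_0})+E|I_{\Omega^*}-\mathbb P(\Omega^*\mid\mathcal F_{k_0})|+o(1).$$
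The second expectation tends to $\mathbb P(\Omega^*)Eg(N(0,\Gamma))$. Let $k_0\to\infty$. ∎

From now on $(\theta_k,X_k)$ is a localized chain with a fixed start. Define
$$e_{k+1}=u_{\chi(\theta_k)}(X_{k+1})-U_{\chi(\theta_k)}(X_k),\qquad L_{k+1}=A_kL_k+a_ke_{k+1},\quad L_{k_0}=0,$$
and $D_k=\theta_k-L_k$. The $e_k$ are martingale differences bounded in $L^\alpha$.

**Lemma A.2.** *If $\gamma$ is small, then $\|L_k\|_{L^\alpha}\le C\sqrt{a_k}$, and $\|D_k\|_{L^p}\le Ca_k^{(1+\rho)/2}$ for $1\le p\le\alpha/2$. For the capped chain the second bound holds for $p\le2$. Moreover,*
$$\sum_{k\le n}L_k=-F^{-1}\sum_{k\le n}e_{k+1}+o_P(\sqrt n),\qquad n^{-1/2}\sum_{k\le n}e_{k+1}\to N(0,Q).$$

*Proof.* The bound on $L_k$ follows from Burkholder's inequality and (A.2). Write $\hat U_k=U_{\chi(\theta_k)}(X_k)$. The Poisson equation gives the usual decomposition [Benveniste, Métivier and Priouret (1990)]
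$$G(\theta_k,X_{k+1})=R(\chi(\theta_k))+e_{k+1}+(\hat U_k-\hat U_{k+1})+\nu_{k+1},\qquad|\nu_{k+1}|\le Ca_kV^2(X_{k+1}).$$
Insert this into the recursion for $D_k$. By (A.2) and summation by parts, the initial value and the last two terms contribute $O(a_k)$ in $L^p$. Capping adds a term of $L^2$ norm $O(a_k^{(\alpha-2)/4})$ to the decomposition, and $(\alpha-2)/4\ge(1+\rho)/2$.

Distinguishing whether $|D_k|\le|L_k|$, we find $|R(\chi(\theta_k))|\le C_1(|L_k|^{1+\rho}+\gamma^\rho|D_k|)$, with $C_1$ independent of $\gamma$. Hence
$$\|D_k\|_{L^p}\le Ca_k^{(1+\rho)/2}+C_2\gamma^\rho\sum_{j<k}e^{-c\tau_{j+1,k}}a_j\|D_j\|_{L^p},$$
with $C_2$ also independent of $\gamma$. For small $\gamma$, Gronwall's lemma and (A.2) give the bound on $D_k$.

The expansion of $\sum L_k$ follows from (A.3) and the identity $FL_k=(L_{k+1}-L_k)/a_k-e_{k+1}$.

Finally, let $\Xi=P_0(u_0u_0^T)-U_0U_0^T$, so that $\Pi_0\Xi=Q$, and let $\hat\Xi\in L_{V^2}$ solve $\hat\Xi-P_0\hat\Xi=\Xi-Q$. Then
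$$E(e_{k+1}e_{k+1}^T\mid\mathcal F_k)=Q+\hat\Xi(X_k)-E(\hat\Xi(X_{k+1})\mid\mathcal F_k)+O\big(|\chi(\theta_k)|V^2(X_k)\big).$$
Since $\alpha>2$, the last term tends to $0$ in $L^1$. The two middle terms sum to boundary terms plus a martingale with increments bounded in $L^{\alpha/2}$, which is $o_P(n)$. The martingale central limit theorem therefore applies. ∎

*Proof of Theorem 2.1.* By Lemma A.2, $\sum_{k\le n}E|D_k|=o(\sqrt n)$. Apply Lemma A.1 with $d_k=0$. ∎

## Appendix B: Proof of Theorem 2.2

Here $r=s+\beta$ with $s\ge1$. We show that the transition operators contract in $C^r$, up to an error of order $a_k^r$.

**Norms.** For a function $\phi(\theta,x)$ put $\tilde\phi=\phi-\Pi_0\phi$ and
$$\|\phi\|_{\sigma,w}=\sup_x\frac{\|\phi(\gamma\,\cdot,x)\|_{C^\sigma}}{w(x)},\qquad|\phi|_{\sigma,w}=\|\nabla\phi\|_{\sigma,w}+\|\tilde\phi\|_{\sigma,w}.$$
Here $C^0$ carries the supremum norm, $\nabla$ is the gradient (or transposed Jacobian) in $\theta$, and the weight is omitted when $w=V$. Thus $\|\phi\|_{\sigma+1}\asymp\|\phi\|_0+\gamma\|\nabla\phi\|_\sigma$. We apply $|\cdot|_0$ only to functions with Hölder continuous gradient.

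We use the standard product, composition and convexity inequalities for Hölder norms [Hörmander (1976), Appendix A]. Let $\mathcal M_\epsilon$ be convolution in $\theta$, at scale $\gamma\epsilon$, with a smooth compactly supported kernel of integral $1$ whose moments of orders $1,\dots,s$ vanish. For $\epsilon\le1$, $\sigma\le r$ and $\sigma\le\sigma'$,
$$\|\mathcal M_\epsilon\phi\|_{\sigma'}\le C_*\epsilon^{\sigma-\sigma'}\|\phi\|_\sigma,\qquad\|\phi-\mathcal M_\epsilon\phi\|_0\le C_*\epsilon^\sigma\|\phi\|_\sigma.$$
If $\sigma>1$, the last norm may be replaced by $\gamma\|\nabla\phi\|_{\sigma-1}$.

**Constants.** We work in a window $[k,l]$ with $t\le\tau_{k,l}\le t+1$. Constants $C_*$ depend only on the model and the gains. Constants $C$ may also depend on $t$, and constants $K$ on $t$ and $\gamma$. Every estimate holds for $\gamma\le\gamma_0(t)$ and $k\ge k_1(t,\gamma)$. Put $a=a_k$ and $\hat V=\min(V,a^{-1/2})$. By (H4), $a/C\le a_j\le a$ in the window, and $(l-k)a\le C$.

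**Operators.** Let $P$ and $\Pi$ act on $\phi(\theta,\cdot)$ as $P_{\chi(\theta)}$ and $f_{\chi(\theta)}$. Let $P'$ and $\Pi'$ be their gradients in $\theta$; both annihilate functions that do not depend on $x$. Put
$$J_j\phi=\phi(A_j\theta,x),\qquad S_j\phi=\phi(A_j\theta+a_jG_j(\theta,x),x),\qquad Y_j=S_j-J_j.$$
The transition operators of the capped chain are $T_j=PS_j$ and $T_{j,i}=T_j\cdots T_{i-1}$.

Regard the coefficients as functions of $\theta/\gamma$, and the operators as acting on $L_V$ or $L_{V^2}$. By (H2):

- $P'$ and $\Pi'$ have compact support and $C^{r-1}$ norm at most $C_*$;
- $P-P_0$ and $\Pi-\Pi_0$ have $C^r$ norm at most $C_*\gamma$;
- $\|G_j\|_{r,\hat V}+\|\nabla G_j\|_{r-1,\hat V}\le C$.

Moreover $\Pi G=R\circ\chi$, and capping changes its gradient by $O(\sqrt{a_j})$. Hence
$$\|\nabla(\Pi G_j)\|_{r-1,1}\le C_*\gamma^\beta.\tag{B.1}$$

Let $S_j^v$ be $S_j$ with $G_j$ replaced by $vG_j$, where $0\le v\le1$. Since $a\hat V/\gamma\to0$, these operators are bounded by $C$ in all the norms $\|\cdot\|_{\sigma,w}$, $\sigma\le r$. We have $Y_j\phi=a_j\int_0^1G_j^TS_j^v\nabla\phi\,dv$. This formula and the chain rule give, respectively,
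$$\|Y_j\phi\|_{\sigma,\hat Vw}\le Ca\|\nabla\phi\|_{\sigma,w}\qquad(0\le\sigma\le r-1),\tag{B.2}$$
$$\|(S_j^v-J_j)\phi\|_{\sigma,Vw}\le Ka^\beta\|\phi\|_{\sigma+\beta,w}\qquad(\sigma=0,\dots,s-1).\tag{B.3}$$
Differentiating $T_j\phi$ gives
$$\nabla T_j\phi=A_j^TT_j\nabla\phi+\mathcal C_j\phi,\qquad\mathcal C_j\phi=P'(J_j\tilde\phi+Y_j\phi)+a_jP[\nabla G_j\,S_j\nabla\phi].\tag{B.4}$$
Fix $\lambda_0<\lambda_1<\lambda<1$.

**Lemma B.1.** *Let $W=V$ or $V^2$, $w_n=1+(\sqrt a+\lambda^n)W$, $k\le j\le i\le l$ and $\phi_j=T_{j,i}\phi$. Then*
$$\|\phi_j\|_{\sigma,w_{i-j}}\le C\|\phi\|_{\sigma,W}\qquad(0\le\sigma\le r).\tag{B.5}$$
*For $0\le\sigma\le r-1$, omitting $\mathcal C_j\phi_{j+1}$ when $j=i$,*
$$\|\nabla\phi_j\|_{\sigma,w_{i-j}}\le C|\phi|_{\sigma,W},\qquad\|\tilde\phi_j\|_{\sigma,W}+\|\mathcal C_j\phi_{j+1}\|_{\sigma,W}\le C(a+\lambda^{i-j})|\phi|_{\sigma,W}.\tag{B.6}$$

*Proof.* We first show that (B.5) for a given $\sigma\le r-1$ implies (B.6) for that $\sigma$. Let $|\phi|_{\sigma,W}=1$, and put
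$$N_j=\max_{j\le n\le i}\|\nabla\phi_n\|_{\sigma,w_{i-n}},\qquad\varepsilon_n=a+\sqrt a\,\lambda^n.$$
Note that $a\hat Vw_n\le2\varepsilon_nW$. We have
$$\tilde\phi_j=(I-\Pi_0)P(J_j\tilde\phi_{j+1}+Y_j\phi_{j+1}).$$
A product of $n$ consecutive operators $(I-\Pi_0)PJ_j$ consists of a bounded linear change of $\theta$ and $n$ factors, each within $C_*\gamma$ of $P_0-\Pi_0$ in $C^r$. For small $\gamma$ its norm is therefore at most $C_*\lambda_1^n$. Together with (B.2) and (B.4), this gives
$$\|\tilde\phi_j\|_{\sigma,W}+\|\mathcal C_j\phi_{j+1}\|_{\sigma,W}\le C(\lambda_1^{i-j}+\varepsilon_{i-j}N_{j+1}).\tag{B.7}$$

Iterate (B.4) and apply (B.5) to each term. The norm of $\nabla\phi_j(\cdot,x)$ is then at most
$$Cw_{i-j}(x)+C\sum_{n=j}^{i-1}(\lambda_1^{i-n}+\varepsilon_{i-n}N_{n+1})\,w_{n-j}(x).$$
Now $w_{n-j}\le w_{i-j}+\lambda^{n-j}W$ and $\sum_n\lambda_1^{i-n}\lambda^{n-j}\le C\lambda^{i-j}$. Also
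$$\sum_n\varepsilon_{i-n}\lambda^{n-j}\le Ca+\sqrt a\,(i-j)\lambda^{i-j}\le Ca^{1/4}(\sqrt a+\lambda^{i-j}).$$
Hence
$$N_j\le C+C\sum_{n=j}^{i-1}\varepsilon_{i-n}N_{n+1}+Ca^{1/4}N_{j+1}.$$
The last term is absorbed for large $k$, and $\sum_n\varepsilon_{i-n}\le C$. Gronwall's lemma gives $N_j\le C$, and (B.6) follows from (B.7).

For $\sigma=0$, (B.5) follows from (A.1). So (B.6) holds for $\sigma=0$, which gives (B.5) with $\sigma=1$ for smooth $\phi$. For $0<\sigma\le1$, write $\phi=\mathcal M_\epsilon\phi+(\phi-\mathcal M_\epsilon\phi)$. The increment of $\phi_j$ between points at distance $\gamma\epsilon$ is then at most $C\epsilon^\sigma\|\phi\|_{\sigma,W}w_{i-j}$. This proves (B.5) for $\sigma\le1$. For $\sigma>0$, (B.6) at $\sigma$ gives (B.5) at $\sigma+1$, and induction completes the proof. ∎

The constants in Lemma B.1 grow with $t$. To obtain contraction we use the corrected gradient $\mathcal D=\nabla+\Pi'$, an analogue of the connection in Kato's (1950) adiabatic theorem. Note that $\|\mathcal D\phi\|_\sigma\le C_*|\phi|_\sigma$.

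**Lemma B.2.** *There are a set $\mathcal X_t$ of states and linear operators $\mathcal E_1,\mathcal E_2$ such that*
$$\nabla T_{k,l}\phi=I_{\mathcal X_t}\Phi_{k,l}^TT_{k,l}\mathcal D\phi+\mathcal E_1\phi+\mathcal E_2\phi,$$
*where*
$$\|\mathcal E_1\phi\|_\sigma\le e^{-ct}|\phi|_\sigma\quad(\sigma=0,\beta,1+\beta,\dots,r-1),$$
$$\|\mathcal E_2\phi\|_\sigma\le Ka^\beta|\phi|_{\sigma+\beta}\quad(\sigma=0,\dots,s-1).$$

*Proof.* Call a term *small* if its $\|\cdot\|_{\sigma,V^2}$ norm is at most $C\gamma^\beta|\phi|_\sigma$ for the first list of $\sigma$. Call it *rough* if that norm is at most $Ka^\beta|\phi|_{\sigma+\beta}$ for the second list.

Let $\phi_j=T_{j,l}\phi$ and $\omega_j=a+\lambda^{l-j}$. Then $\sum_j\omega_j\le C$ and $\omega_k\le2a$. By (B.4),
$$\mathcal D\phi_k=\Phi_{k,l}^TT_{k,l}\mathcal D\phi+\sum_{j=k}^{l-1}\Phi_{k,j}^TT_{k,j}\psi_j,\qquad\psi_j=\mathcal C_j\phi_{j+1}+\Pi'\phi_j-A_j^TT_j\Pi'\phi_{j+1}.$$
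By (B.6), $\|\psi_j\|_\sigma\le C\omega_j|\phi|_\sigma$, and $\mathcal D\phi_k-\nabla\phi_k=\Pi'\tilde\phi_k$ is small. Split
$$\psi_j=(\Pi_0-\Pi)\psi_j+\tilde\psi_j+\Pi\psi_j,$$
and use (B.5) to bound the operators $T_{k,j}$. The first part contributes a small term.

*The part $\tilde\psi_j$.* Put $\psi_{i,j}=P_0^{j-i}J_i\cdots J_{j-1}\tilde\psi_j$. By (A.1), $\|\psi_{i,j}\|_\sigma\le C\lambda_0^{j-i}\omega_j|\phi|_\sigma$. Telescoping gives
$$T_{k,j}\tilde\psi_j=\psi_{k,j}+\sum_{i=k}^{j-1}T_{k,i}\big[(P-P_0)S_i+P_0Y_i\big]\psi_{i+1,j}.$$
After summation over $j$, the terms $\psi_{k,j}$ are $O(a)$ and hence small. The terms containing $P-P_0$ are small. Those containing $Y_i$ are rough, by (B.3).

*The part $\Pi\psi_j$.* Differentiating $\Pi P=\Pi$ gives $\Pi P'+\Pi'P=\Pi'$. Therefore
$$\begin{aligned}\Pi\psi_j={}&\big\{\Pi'Y_j\phi_{j+1}+a_j\Pi[\nabla G_j\,S_j\nabla\phi_{j+1}]\big\}\\&+\big\{\Pi'J_j-J_j\Pi'-a_jF^TJ_j\Pi'-A_j^T\Pi Y_j\Pi'\big\}\tilde\phi_{j+1}.\end{aligned}$$
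For $\sigma=0,\dots,s-1$, the second line has norm at most $Ka^\beta\omega_j|\phi|_{\sigma+\beta}$. This follows from (B.3), (B.6) and the fact that $\Pi'$ is $C^{r-1}$ with compact support. So the second line contributes a rough term.

In the first line, insert the integral formula for $Y_j$, and let $g=\Pi_0\phi_{j+1}$. Then
$$S_j^v\nabla\phi_{j+1}-J_j\nabla g=(S_j^v-J_j)\nabla g+S_j^v\nabla\tilde\phi_{j+1}.$$
This has $\|\cdot\|_\sigma$ norm at most $K\omega_j^\beta|\phi|_{\sigma+\beta}$, by (B.3), (B.6) and the convexity inequality
$$\|\tilde\phi_{j+1}\|_{\sigma+1}\le C_*\|\tilde\phi_{j+1}\|_{\sigma+\beta}^{\beta}\,\|\tilde\phi_{j+1}\|_{\sigma+1+\beta}^{1-\beta}.$$
Since $\sum_ja\omega_j^\beta\le Ca^\beta$, we may replace $S_j^v\nabla\phi_{j+1}$ by $J_j\nabla g$ at the cost of a rough term. The first line then becomes $a_j\nabla(\Pi G_j)J_j\nabla g$, which contributes a small term by (B.1).

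It remains to pass from the weight $V^2$ to $V$. By (B.6), the norm of $\nabla\phi_k(\cdot,x)$ is at most $C(1+2\sqrt a\,V(x))|\phi|_\sigma$. For large $k$, this is at most $e^{-ct}V(x)|\phi|_\sigma$ outside $\mathcal X_t=\{V\le2Ce^{ct}\}$. There we put $\mathcal E_1\phi=\nabla\phi_k$ and $\mathcal E_2\phi=0$. On $\mathcal X_t$ the two weights are comparable. There we let $\mathcal E_1$ collect the small terms and $\mathcal E_2$ the rough ones, and take $\gamma$ small. ∎

**Lemma B.3.** *One can fix $t$ and $\gamma$ so that, for every window with $k$ large and every $\phi$ with $|\phi|_{r-1}<\infty$, there is $\phi'$ with*
$$|\phi'|_{r-1}\le\tfrac12|\phi|_{r-1},\qquad\|T_{k,l}\phi-\phi'\|_0\le Ka_k^r|\phi|_{r-1}.$$

*Proof.* Write $T=T_{k,l}$. For $\sigma=\beta,1+\beta,\dots,r-1$ we prove the following by induction.

$(\mathrm I_\sigma)$ If $\|\psi\|_\sigma\le1$, then $T\psi=\psi'+\psi''$ with $\|\psi'\|_\sigma\le C_*$ and $\|\psi''\|_0\le Ka^\sigma$.

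The point is that $C_*$ does not depend on $t$. Below, $\Lambda$ is a large constant depending on $t$ and $\gamma$.

By (A.1), $\|T\phi\|_0\le C_*\|\phi\|_0$. Lemma B.2 with $\sigma=0$ then gives $\|T\phi\|_1\le C_*\|\phi\|_1+Ka^\beta\|\phi\|_{1+\beta}$. If $\|\psi\|_\beta\le1$, it follows that
$$\|T\mathcal M_\epsilon\psi\|_1\le C_*\epsilon^{\beta-1}\qquad(\Lambda a\le\epsilon\le1).$$
Put $\psi'=T\mathcal M_{\Lambda a}\psi$. For two points at distance $\gamma\delta\le\gamma$, compare $\psi'$ with $T\mathcal M_\epsilon\psi$, where $\epsilon=\max(\delta,\Lambda a)$. This bounds the increment of $\psi'$ by $C_*\delta^\beta V$. Since $\|T\psi-\psi'\|_0\le C_*(\Lambda a)^\beta$, we have $(\mathrm I_\beta)$.

Now assume $(\mathrm I_\sigma)$. Let $|\phi|_\sigma\le1$ and $\phi'=\mathcal M_{\Lambda a}T\phi$. Apply $(\mathrm I_\sigma)$ to $\mathcal D\phi$ in Lemma B.2, and mollify. Together with (B.6), this gives
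$$|\phi'|_\sigma\le C_*e^{-ct}+K(\Lambda^{-\sigma}+\Lambda^{-\beta})+Ca.$$
Also, by (B.6), $\|T\phi-\phi'\|_0\le C(\Lambda a)^{\sigma+1}$. Taking $\Lambda$ and then $k$ large, we obtain by homogeneity
$$|\phi'|_\sigma\le C_*e^{-ct}|\phi|_\sigma,\qquad\|T\phi-\phi'\|_0\le Ka^{\sigma+1}|\phi|_\sigma.\tag{B.8}$$
Since $\|\phi'\|_0\le C_*\|\phi\|_0$ and $\gamma|\phi|_\sigma\le C_*\|\phi\|_{\sigma+1}$, (B.8) implies $(\mathrm I_{\sigma+1})$. Finally, take $\sigma=r-1$ in (B.8), and choose $t$ so that $\max(C_*,1)e^{-ct}\le1/2$. ∎

*Proof of Theorem 2.2.* Given a large $l$, lay consecutive windows backwards from $l$, with endpoints $l=l_0>l_1>\cdots$. Let $\nu=\lceil r\log_2(1/a_l)\rceil$ and $j(l)=l_\nu$. By (H4), $\tau_{k,l}/\log(1/a_l)\to\infty$ for each fixed $k$. So $j(l)$ is well defined and tends to infinity.

Start from a coordinate function of $\theta$ and apply Lemma B.3 in each window. The resulting function $\phi^{(\nu)}$ satisfies $|\phi^{(\nu)}|_{r-1}\le2^{-\nu}\le a_l^r$. By (A.1) and (H4), the accumulated error in $\|\cdot\|_0$ is at most $K\sum_i2^{-i}a_{l_{i+1}}^r\le Ka_l^r$. Let $d_l$ be the vector of the values $\Pi_0\phi^{(\nu)}(0)$ over all coordinates. It does not depend on the start of the chain, and
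$$|E(\theta_l\mid\mathcal F_{j(l)})-d_l|\le Ka_l^r\big(|\theta_{j(l)}|+V(X_{j(l)})\big).$$
In particular $d_l\to0$. Also $E(L_l\mid\mathcal F_{j(l)})=\Phi_{j(l),l}L_{j(l)}$ and $\|\Phi_{j(l),l}\|\le C_*a_l^r$. Hence
$$\sum_{l\le n}E\big|E(D_l\mid\mathcal F_{j(l)})-d_l\big|\le K\sum_{l\le n}a_l^r=o(\sqrt n).$$

The variable $\Delta_l=D_l-E(D_l\mid\mathcal F_{j(l)})$ is orthogonal to $\Delta_i$ for $i\le j(l)$. Lemma A.2 and the inequality $a_i^{(1+\rho)/2}\le a_ia_l^{(\rho-1)/2}$, valid for $i\le l$, give
$$E\Big|\sum_{l\le n}\Delta_l\Big|^2\le K\sum_{l\le n}a_l^\rho\sum_{j(l)<i\le l}a_i\le K\sum_{l\le n}a_l^\rho\log(1/a_l)=o(n).$$
Thus $\sum_{l\le n}(\theta_l-d_l)=\sum_{l\le n}L_l+o_P(\sqrt n)$. Lemmas A.2 and A.1 give (2) with $\mu_n=n^{-1}\sum_{l\le n}d_l$. ∎

## Appendix C: Proofs of Theorems 2.4 and 2.5

We use perturbed test functions [Kushner and Yin (2003)], in the spirit of the expansions of Talay and Tubaro (1990).

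*Proof of Theorem 2.4.* Consider formal power series in $(\theta,a)$ with coefficients in $\bigcup_pL_{V^p}$, giving $\theta$ degree $1$ and $a$ degree $2$. Write $O_n$ for terms of degree at least $n$, and replace $P_\theta$, $H$ and $U_\theta$ by their Taylor series. For $\phi=g(\theta,a)+av(\theta,a,x)$ define
$$\mathcal L\phi=a^{-1}\big\{P_\theta[\phi(\theta+aH(\theta,\cdot),a,\cdot)]-\phi\big\}.$$
Let $g$ and $v$ be homogeneous of degree $n\ge1$. Since $P_\theta(H+U_\theta)=h+U_\theta$,
$$\mathcal L(av)=(P_0-I)v+O_{n+1},$$
$$\mathcal L(g+aU_\theta^T\nabla g)=(F\theta)^T\nabla g+aP_0\big[(\tfrac12H+U)^T\nabla^2g\,H\big]+O_{n+1},$$
where $H$ and $U$ in the bracket are evaluated at $\theta=0$. The $\Pi_0$-mean of the leading part of the second expression is
$$\mathcal Ag=(F\theta)^T\nabla g+\tfrac a2\operatorname{tr}(Q\nabla^2g).$$

The operator $(F\theta)^T\nabla$ is invertible on homogeneous polynomials in $\theta$ of positive degree, because its eigenvalues are sums of eigenvalues of $F$. Solving successively in powers of $a$, we can write every homogeneous polynomial of degree $n$ that is free of $x$ as $\mathcal Ag+ba^{n/2}$, with $b=0$ for odd $n$. A term with $\Pi_0$-mean zero has the form $(P_0-I)v$. Hence every homogeneous term of degree $n$ equals $\mathcal L\phi+ba^{n/2}+O_{n+1}$ for some $\phi$.

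Apply this repeatedly to each coordinate of $\theta$, beginning with
$$\mathcal L\big(F^{-1}(\theta+aU_\theta)\big)=\theta+F^{-1}\Big\{\tfrac12\sum_{i,j}\theta^{(i)}\theta^{(j)}\partial_i\partial_jh+a\sum_iP_0[H^{(i)}\partial_iU]\Big\}+O_3.$$
We obtain vectors $b_j$ and, for each $p$, a polynomial $\phi=F^{-1}(\theta+aU_0)+g+av$ with $g=O_2$, $v=O_1$ and
$$\mathcal L\phi=\theta-\sum_{j\le p}b_ja^j+O_{2p+2}.$$
Polynomials of the form $\mathcal Ag$ have mean zero under $N(0,a\Sigma)$. Integrating the degree two terms against this law and $f_0$ gives (4).

Return to the uncapped localized chain, with $\alpha$ large. Put $\phi_k(a)=\phi(\theta_k,a,X_k)$. By Lemma A.2, $\theta_k=O(\sqrt{a_k})$ in every $L^N$ that we need. Taylor's theorem for $|\theta_k|\le\gamma$, and polynomial bounds elsewhere, give
$$a_k^{-1}\big\{E(\phi_{k+1}(a_k)\mid\mathcal F_k)-\phi_k(a_k)\big\}=\theta_k-\sum_{j\le p}b_ja_k^j+O_{L^1}(a_k^{p+1}).$$
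The form of $\phi$ shows that the corresponding martingale differences satisfy
$$a_k^{-1}\big\{\phi_{k+1}(a_k)-E(\phi_{k+1}(a_k)\mid\mathcal F_k)\big\}=F^{-1}e_{k+1}+O_{L^2}(\sqrt{a_k}).$$

Finally, $\phi/a$ equals $\phi|_{a=0}/a$ plus a polynomial, and $\phi|_{a=0}$ vanishes at $\theta=0$. By (A.3) and $\sum|a_k-a_{k+1}|<\infty$, we get $\sum_{k\le n}\{\phi_{k+1}(a_k)-\phi_k(a_k)\}/a_k=o_P(\sqrt n)$. Therefore
$$\sum_{k\le n}\Big(\theta_k-\sum_{j\le p}b_ja_k^j\Big)=-F^{-1}\sum_{k\le n}e_{k+1}+o_P(\sqrt n),$$
and Lemmas A.2 and A.1 give (3).

For $p\ge q$, the bias in (3) equals $(b_q+o(1))a_n^{[q]}+O(1/n)$. By monotonicity, $\sqrt n\,a_n^{[q]}\to0$ if and only if $\sqrt n\,a_n^q\to0$. This proves the last assertions. ∎

*Proof of Theorem 2.5.* Since $(p+1)\eta/2>1/2$, formula (3) applies to each pilot run. The Vandermonde matrix $(i^j)$ is invertible, so $\hat b_j-b_j=O_P(N^{-1/2+j\eta/2})$. For $1\le j\le1/(2\eta)$ we have $a_n^{[j]}=O(n^{-j\eta})$, and thus
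$$(\hat b_j-b_j)a_n^{[j]}=O_P(n^{-1/2-\eta/4}).$$
Apply (3) to the main run, with $\lfloor1/(2\eta)\rfloor$ in place of $p$. ∎

## Appendix D: Proof of Theorem 2.3

**(i)** *The gains.* Choose integers with $n_{j+1}\ge e^{n_j}$ and $n_1$ large, and put $\epsilon_j=n_j^{-\eta}$. Let $m_j=\lfloor n_j/2\rfloor$ if $\eta=1/(2r)$, and $m_j=\lfloor n_j-n_j/\log n_j\rfloor$ otherwise. With $n_0=0$, define
$$1/a_k=\max\big\{k^\eta,\ \epsilon_j^{-1}-\epsilon_j^{1/10}(m_j-k)_+\big\},\qquad n_{j-1}<k\le n_j.$$
These gains have the stated properties. They equal $\epsilon_j$ on $[m_j,n_j]$, and $(n_j-m_j)\epsilon_j^r\ge\sqrt{n_j}/2$.

*The model.* Let $\theta=(y,z)\in\mathbb R\times\mathbb C$, and let $[y]$ be the projection of $y$ on $[-\frac12,\frac12]$. The state is $x=(\xi,\varsigma,\zeta)$, with $\xi\in\{0,\pm1\}$ and $\varsigma\in\{\pm1\}$. A transition sets $\varsigma'=(-1)^\xi\varsigma$ and draws $\xi'$ with
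$$\mathbb P(\xi'=\pm1)=(1\mp[y])/4,\qquad\mathbb P(\xi'=0)=1/2.$$
Independently, it draws $\zeta'$ uniformly from $\{\pm1\pm\mathrm i\}$. Put
$$H(\theta,x)=\big(2\xi+[y]-y,\ -z+\zeta+\varsigma g(y)\big),$$
where $g$ is chosen below with $g(0)=0$. Then $P_\theta^2(x,\cdot)=f_\theta$, the sign $\varsigma$ is uniform under $f_\theta$, $h(\theta)=-\theta$ and $\Gamma=\operatorname{diag}(2,1,1)$.

The sequence $y_k$ obeys a linear recursion whose noise is a bounded martingale difference with conditional variance at least $1$. So $\|y_k\|_{L^p}\le C_p\sqrt{a_k}$ for all $p$, and $Ey_k^2\ge a_k/C$ for large $k$. Hence, for some $M$ and all large $k$,
$$\mathbb P\big(1/M\le|y_k|/\sqrt{a_k}\le M\big)\ge1/M.$$
Take a smooth $B:\mathbb R\to[0,1]$ that equals $1$ on $\{1/M\le|y|\le M\}$ and has compact support not containing $0$. Set
$$g(y)=\sum_{j\ge j_0}\epsilon_j^r\exp\Big(\frac{\mathrm i\pi y}{2\epsilon_j}\Big)B\Big(\frac y{\sqrt{\epsilon_j}}\Big).$$
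The terms are bounded in $C^r$ and, for $j_0$ large, have disjoint supports. So $g\in C^r$, and also $|g(y)|\le Cy^2$. It follows that $\|z_k\|_{L^p}\le C_p\sqrt{a_k}$, and $\theta_k\to0$ almost surely.

*A conserved phase.* Fix $j$ and drop it from the notation. Put
$$\omega_k=\varsigma_{k+1}\exp\big(\mathrm i\pi y_k/(2\epsilon)\big),\qquad\delta_k=a_k/\epsilon-1.$$
The variable $\omega_k$ is $\mathcal F_k$-measurable. With probability tending to $1$, $|y_k|\le\epsilon^{1/4}$ throughout $[n/4,n]$, and then
$$\omega_{k+1}=\omega_k\exp(\mathrm i\pi\xi_{k+1}\delta_k).$$
In particular, $\omega_k$ is then constant on $[m,n]$.

For $m-\epsilon^{-3/4}\le k<m$ we have $\delta_k\sim\epsilon^{11/10}(m-k)$. Over this range, $\sum\delta_k^2\to\infty$ and $\sqrt\epsilon\sum\delta_k\to0$. Since
$$E(e^{\mathrm i\pi\xi_{k+1}\delta_k}\mid\mathcal F_k)=\cos^2(\pi\delta_k/2)+O(\delta_k|y_k|),$$
we conclude that $E\omega_m\to0$ as $j\to\infty$.

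*Failure of (2).* By (A.3),
$$\sum_{k<N}z_k=\sum_{k<N}\zeta_{k+1}+Z_N+o_P(\sqrt N),\qquad Z_N=\sum_{k<N}\varsigma_{k+1}g(y_k),$$
and $Z_N$ is independent of the $\zeta_k$. The first sum on the right already accounts for the covariance in (2). If (2) held, characteristic functions would show that $Z_N/\sqrt N$ differs from a deterministic sequence by $o_P(1)$. The same would then hold for $(Z_n-Z_m)/\sqrt n$, where $m=m_j$ and $n=n_j$.

On $[m,n]$, the terms of $g$ with index below $j$ vanish at every $y_k$ with probability tending to $1$. Those with index above $j$ are at most $\epsilon_{j+1}^r$. Thus
$$\frac{Z_n-Z_m}{\sqrt n}=\omega_m\Upsilon+o_P(1),\qquad\Upsilon=\frac{\epsilon^r}{\sqrt n}\sum_{m\le k<n}B(y_k/\sqrt\epsilon)\ge0.$$
The mean of $\Upsilon$ is at least $1/M$ times its upper bound $(n-m)\epsilon^r/\sqrt n\ge1/2$. So $\Upsilon$ exceeds a fixed positive number with probability bounded below. If $\omega_m\Upsilon-c_j\to0$ in probability for constants $c_j$, then $\liminf|c_j|>0$, and $\omega_m-c_j/|c_j|\to0$ in probability. This contradicts $E\omega_m\to0$.

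**(ii)** Let $\zeta_k$ be independent fair signs, $X_{k+1}=(\zeta_{k+1},\zeta_k)$, $\theta=(y,z)\in\mathbb R^2$ and
$$H(\theta,(\zeta,\zeta'))=\big(-y+\zeta'(|y+z|-|y-z|),\ -z+\zeta-\zeta'\big).$$
Then $h(\theta)=-\theta$ and $\Gamma=0$. Start at a time when $a_k<1/3$, from $z=0$ and $y=\pm1$ with equal probabilities. The sign of $y_k$ never changes.

The sequence $w_k=z_k-a_{k-1}\zeta_k$ satisfies $w_{k+1}=(1-a_k)w_k+O(a_k^2)\zeta_k$, with deterministic coefficients. Thus $\|w_k\|_{L^p}=O(a_k^{3/2})$ for all $p$, and $z_k/a_k-\zeta_k\to0$ almost surely. Eventually, therefore,
$$|y_{k+1}|=(1-a_k)|y_k|+2a_k\min(|y_k|,|z_k|).$$
This gives $y_k\to0$ and $\liminf|y_k|/a_k\ge1/2$. So $\sqrt n\,\bar y_n$ is symmetric and $\liminf\sqrt n\,|\bar y_n|\ge1/2$ almost surely, which rules out (2).

**(iii)** Take independent fair signs $X_k$ and $H(\theta,x)=-\theta+|\chi(\theta)|^{1+\rho}+x$, with $\gamma$ small. This is a localized chain, so Lemma A.2 holds for every $p$, and $\theta_k\to0$ almost surely. By (A.3),
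$$\sqrt n\,\bar\theta_n=n^{-1/2}\sum_{k\le n}X_{k+1}+B_n+o_P(1),\qquad B_n=n^{-1/2}\sum_{k\le n}|\chi(\theta_k)|^{1+\rho}\ge0.$$
Since $EL_k^2\ge a_k/C$ for large $k$, both $EB_n$ and $\|B_n\|_{L^2}$ are of the exact order $n^{-1/2}\sum_{k\le n}a_k^{(1+\rho)/2}$. This quantity is at least $\sqrt n\,a_n^{(1+\rho)/2}$. By the Paley–Zygmund inequality, $B_n$ does not tend to $0$ in probability. But (1) would force it to, as one sees by comparing the expected arctangents of $\sqrt n\,\bar\theta_n$ and $n^{-1/2}\sum X_{k+1}$. ∎

## Appendix E: Proof of Theorem 3.1

The kernels are locally Lipschitz in $\theta$, and we take $V=1$. The mean field is $h=-\nabla v$, where
$$v(\theta)=\log\int\psi(x)e^{-\theta^{(J(x))}}dx+\sum_{i<m}\pi_i\theta^{(i)}$$
is smooth, coercive and has positive definite Hessian. So (H3) holds at its minimizer, with $\rho=1$.

Convergence follows by the usual ODE argument. Fix an integer $M>\max_{\mathcal K_0}v$. Start the sums $\sum_ka_k\{H(\theta_k,X_{k+1})-h(\theta_k)\}$ at time $n$. Stop them when $\tau_{n,k}\ge1$, at a truncation, or on leaving $\{v\le M+1\}$. By the Poisson decomposition, they equal a martingale with increments $O(a_k)$ plus $O(a_n)$. Azuma's inequality and the Borel–Cantelli lemma show that their maximum tends to $0$ almost surely as $n\to\infty$.

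Hence, from any late time with $v(\theta_n)\le M$, the iterates follow the flow $\dot\theta=h(\theta)$ for one unit of time with error $o(1)$, unless they are truncated. Outside any neighborhood of $\theta^*$, the flow decreases $v$ by a fixed amount in unit time. Until the next truncation, the iterates and the proposals $\theta'$ therefore remain in $\{v\le M+1\}$, and if no truncation comes they converge to $\theta^*$.

Infinitely many truncations would produce a late restart in $\mathcal K_0$ with a current set containing $\{v\le M+1\}$, after which there could be no further truncation. So truncations cease and the iterates are bounded. Taking $M$ large gives $\mathbb P(\Omega^*)=1$.

Part (i) is now Theorem 2.1. For (ii), the derivative of $\min(1,e^t)$ is Lipschitz apart from one jump. The assumed bound makes $\nabla P_\theta$ Lipschitz in operator norm, so Theorem 2.2 applies with $r=2$.

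In (iii) the kernels are smooth. With exact sampling, $U=0$, $F=-Q$ and $\Sigma=I/2$, and the second derivatives of $h$ are the third cumulants of $H$. Since $|H|^2=\sum_i(1-2\pi_i)H^{(i)}+\text{const}$, formula (4) gives
$$b_1=\tfrac14Q^{-1}f_{\theta^*}(H|H|^2)=\tfrac14(1-2\pi_i)_{i<m}.$$
This vector is nonzero when $m\ge3$. ∎

## References

Allmeier, S. and Gast, N. (2024). Computing the bias of constant-step stochastic approximation with Markovian noise. arXiv:2405.14285.

Andrieu, C., Moulines, É. and Priouret, P. (2005). Stability of stochastic approximation under verifiable conditions. *SIAM J. Control Optim.* **44** 283–312.

Belomestny, D., Naumov, A. and Samsonov, S. (2026). Lower bounds on inference complexity for Polyak–Ruppert averaged stochastic gradient descent. arXiv:2611.01155.

Benveniste, A., Métivier, M. and Priouret, P. (1990). *Adaptive Algorithms and Stochastic Approximations*. Springer.

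Borkar, V., Chen, S., Devraj, A., Kontoyiannis, I. and Meyn, S. (2021). The ODE method for asymptotic statistics in stochastic approximation and reinforcement learning. arXiv:2110.14427.

Cai, Z.-J., Qin, Y.-J. and Zhang, Z.-S. (2026). Berry–Esseen bounds for stochastic approximation with Markovian noise. arXiv:2610.35538.

Dieuleveut, A., Durmus, A. and Bach, F. (2020). Bridging the gap between constant step size stochastic gradient descent and Markov chains. *Ann. Statist.* **48** 1348–1382.

Fort, G. (2015). Central limit theorems for stochastic approximation with controlled Markov chain dynamics. *ESAIM Probab. Stat.* **19** 60–80.

Hörmander, L. (1976). The boundary problems of physical geodesy. *Arch. Ration. Mech. Anal.* **62** 1–52.

Huo, D., Chen, Y. and Xie, Q. (2022). Bias and extrapolation in Markovian linear stochastic approximation with constant stepsizes. arXiv:2210.00953.

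Kato, T. (1950). On the adiabatic theorem of quantum mechanics. *J. Phys. Soc. Japan* **5** 435–439.

Kushner, H. J. and Yin, G. G. (2003). *Stochastic Approximation and Recursive Algorithms and Applications*, 2nd ed. Springer.

Lauand, C. K. and Meyn, S. (2024). Revisiting step-size assumptions in stochastic approximation. arXiv:2405.17834.

Liang, F. (2010). Trajectory averaging for stochastic approximation MCMC algorithms. *Ann. Statist.* **38** 2823–2856.

Liang, F., Liu, C. and Carroll, R. J. (2007). Stochastic approximation in Monte Carlo computation. *J. Amer. Statist. Assoc.* **102** 305–320.

Polyak, B. T. and Juditsky, A. B. (1992). Acceleration of stochastic approximation by averaging. *SIAM J. Control Optim.* **30** 838–855.

Robbins, H. and Monro, S. (1951). A stochastic approximation method. *Ann. Math. Statist.* **22** 400–407.

Ruppert, D. (1988). Efficient estimations from a slowly convergent Robbins–Monro process. Technical Report 781, Cornell Univ.

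Talay, D. and Tubaro, L. (1990). Expansion of the global error for numerical schemes solving stochastic differential equations. *Stochastic Anal. Appl.* **8** 483–509.
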